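\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\G}{\mathbf G}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Self-similarity and a length formula for the signatures of fractional Brownian motions and semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $n$-th level of the signature of a multidimensional fractional Brownian motion with parameter $H>\frac14$ on $[s,t]$ has norm $((\kappa+o(1))(t-s))^{nH}/\Gamma(1+nH)$ almost surely, where $0<\kappa<\infty$ is deterministic. We extend this formula to differential equations driven by such a process and to all continuous semimartingales. For the Brownian motion in $\R^d$, it shows that the upper limit studied by Boedihardjo and Geng is a limit. We also prove that their constant, for the projective norm, is asymptotic to $\frac1\pi d\log d$.
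\end{abstract}

\tableofcontents

\section{Introduction}

The iterated integrals
\[
\Y^n_{s,t}=\int_{s<t_1<\dots<t_n<t}dY_{t_1}\otimes\cdots\otimes dY_{t_n},\qquad n\ge0,
\]
form the signature of a path $Y$, an object that goes back to Chen \cite{Chen} and on which Lyons \cite{Ly} built rough path theory. Hambly and Lyons \cite{HL} discovered that the length of a sufficiently regular curve is the limit of $(n!\|\Y^n_{s,t}\|)^{1/n}$. After the works \cite{CLN} and \cite{BG2}, this was extended by Medwed \cite{Me} to all tree-reduced paths of bounded variation. Much less is known for paths of infinite length. For a path of regularity $H$, the quantity to consider is
\begin{equation}\label{Lambda}
\Lambda_n(\Y_{s,t})=\big(\Gamma(1+nH)\,\|\Y^n_{s,t}\|\big)^{\frac1{nH}}.
\end{equation}
For the Brownian motion in $\R^d$, Boedihardjo and Geng \cite{BG} proved that $\limsup_n\Lambda_n=\kappa_d(t-s)$, with $\frac{d-1}2\le\kappa_d\le d^2$ for the projective norm. Their proof uses independent increments and martingales. They ask whether the upper limit is a limit, what the value of $\kappa_d$ is, and above all how the formula extends to other rough paths. Since then, the case of exponentials of Lie polynomials has been studied by Boedihardjo, Geng and Souris \cite{BGS} and by Li and Gao \cite{LG}, and that of It\^o and Wick--It\^o integrals of real-valued processes by Gb\'ur \cite{Gb}.

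In this paper we answer the first question, and we answer the third for two basic classes of random rough paths: continuous semimartingales, and solutions of equations driven by a fractional Brownian motion with $H>\frac14$. The idea comes from Baudoin and Coutin \cite{BC}. They regard the solution of $dX=X\,dB$ as a fractional Brownian motion on a Lie group, and show that it has stationary increments, that it is locally self-similar, and that it is exactly self-similar on Carnot groups. We apply this to the group of signatures, on which the logarithm of the norm is a length function. Stationarity of the increments gives a rate of growth in large time. Self-similarity turns it into a rate of growth under dilations, which governs \eqref{Lambda}. Local self-similarity then carries the result over to other processes.

\medskip

Section 2 defines the growth rate $\kappa(a)$ of the process $aB$, where $a$ is a matrix and $B$ is a fractional Brownian motion.

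In Section 3, we show by subharmonicity that $\kappa(a)>0$ as soon as $a$ has rank at least two.

Section 4 contains the main results. If $Y$ behaves like $\sigma_uB$ near each time $u$, then almost surely, for all $s<t$,
\[
\Lambda_n(\Y_{s,t})\longrightarrow\int_s^t\kappa(\sigma_u)\,du,
\]
where vanishing levels may have to be omitted if $Y_s=Y_t$. For $B$ itself no level has to be omitted. The main step is to show that signatures over consecutive intervals cancel very little.

In the last section, we find the order of $\kappa_d=\kappa(I_d)$ in $d$ for every $H$. For the Brownian motion and the projective norm we obtain $\kappa_d\sim\frac1\pi d\log d$, so that neither of the known bounds has the right order. We do not obtain a closed form for $\kappa_d$ in fixed dimension.

\medskip

Throughout, tensor powers of Euclidean spaces carry either the projective norms or the Hilbert--Schmidt norms. Unless one is specified, the statements hold for both choices, with a function $\kappa$ that depends on the choice.

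\section{Fractional Brownian motion on the group of signatures}

We fix $H\in(\frac14,1)$, set $p=\lfloor 1/H\rfloor$, and fix $\alpha\in(\frac1{p+1},H)$. Note that $\alpha>\frac14$ and $\alpha>H/2$. The letters $c,C$ denote positive constants that depend only on $H$, $\alpha$ and their subscripts, unless stated otherwise.

Let us first list the properties of the tensor norms that we use.
\begin{itemize}
\item[(N1)] They are invariant under permutations of the factors, and $\|u\otimes v\|=\|u\|\|v\|$.
\item[(N2)] If $a_1,\dots,a_n$ are linear maps between Euclidean spaces, with operator norms $|a_i|$, then $\|(a_1\otimes\cdots\otimes a_n)u\|\le|a_1|\cdots|a_n|\|u\|$.
\item[(N3)] If $w$ is uniform on the unit circle of a plane, then contracting one factor of $u$ with $w$ gives a tensor of mean norm at most $2^{-1/2}\|u\|$.
\end{itemize}
For the projective norm, (N3) reduces to elementary tensors. For the Hilbert--Schmidt norm, it follows by computing the second moment.

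The series $x=(x^n)_{n\ge0}$, with $x^n$ a tensor of order $n$ and $\|x\|=\sum_n\|x^n\|<\infty$, form a Banach algebra. We write $\Delta_\lambda x=(\lambda^nx^n)$, and $a_*x=(a^{\otimes n}x^n)$ for a linear map $a$. Let $\G$ be the group of series that have $x^0=1$, satisfy the shuffle relations, and have $\|\Delta_\lambda x\|<\infty$ for all $\lambda>0$. The shuffle relations express $x^k\otimes x^l$ as a sum of $\binom{k+l}{l}$ permutations of $x^{k+l}$. Hence, as observed in \cite{CLN},
\begin{equation}\label{shuffle}
\|x^k\|\|x^l\|\le\binom{k+l}{l}\|x^{k+l}\|.
\end{equation}
The $n$-th level of the inverse of $x\in\G$ is $(-1)^nx^n$ with its factors reversed. Therefore $L(x)=\log\|x\|$ satisfies on $\G$
\begin{equation}\label{length}
\begin{gathered}
L(x^{-1})=L(x)\ge0,\qquad L(xy)\le L(x)+L(y),\\
L(a_*x)\le L(\Delta_{|a|}x).
\end{gathered}
\end{equation}

Set $[x]=\max_{1\le n\le p}(n!\|x^n\|)^{1/n}$, so that $[xy]\le[x]+[y]$. By a rough path we mean a geometric $\alpha$-H\"older rough path $\Y$, extended to all levels. We write $\Y_I=\Y_{s,t}$ if $I=[s,t]$, and
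\[
\|\Y\|_{\alpha,I}=\sup_{u<v,\ u,v\in I}\frac{[\Y_{u,v}]}{(v-u)^\alpha}.
\]
Lyons' extension theorem \cite[Theorem 2.2.1]{Ly}, whose constants do not depend on the dimension, gives for $s<t$ in $I$ and all $n$
\begin{equation}\label{lyons}
\|\Y^n_{s,t}\|\le\frac{\big(C\|\Y\|_{\alpha,I}(t-s)^\alpha\big)^n}{\Gamma(1+n\alpha)}.
\end{equation}
Since $\sum_nz^n/\Gamma(1+n\alpha)\le C\exp(z^{1/\alpha})$ for $z\ge0$, we have $\Y_{s,t}\in\G$ and
\begin{equation}\label{crude}
L(\Delta_\lambda\Y_{s,t})\le C+C\big(\lambda\|\Y\|_{\alpha,I}\big)^{1/\alpha}(t-s).
\end{equation}
Cutting an interval into dyadic intervals, at most two of each length, also gives
\begin{equation}\label{chain}
\|\Y\|_{\alpha,[0,1]}\le2\sum_{j\ge0}2^{j\alpha}\max_{0\le k<2^j}[\Y_{k2^{-j},(k+1)2^{-j}}].
\end{equation}

Let now $(B_t)_{t\in\R}$ be a fractional Brownian motion in $\R^d$ with parameter $H$, and let $\X$ be its canonical rough path. Each $\X^n_{s,t}$ is the limit, in every $L^q$, of the iterated integrals of the piecewise linear interpolations of $B$ on $[s,t]$ as the mesh tends to zero (see \cite{CQ}, \cite[Chapter 15]{FV}, \cite{FR}). The process $\X_{0,t}$ solves $d\X=\X\otimes dB$, so it is a left fractional Brownian motion on $\G$ in the sense of \cite{BC}. As in that paper, passing to the limit in the interpolations shows that $\X_{s,t}$ is a function of the increments of $B$ on $[s,t]$, and that
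\begin{equation}\label{scaling}
(\X_{u+rs,\,u+rt})_{s\le t}\overset{law}{=}(\Delta_{r^H}\X_{s,t})_{s\le t},\qquad u\in\R,\ r>0.
\end{equation}

\begin{lemma}\label{moments}
Let $\mu=\max_{1\le n\le p}(\E\|\X^n_{0,1}\|)^{1/n}$. For every $q\ge1$, we have $\E\|\X\|_{\alpha,[0,1]}^q\le C_q\mu^q$.
\end{lemma}

\begin{proof}
The moments of the norm of a Banach space valued Gaussian chaos of degree at most $3$ are equivalent, with constants that do not depend on the space \cite[Section 3.2]{PG}. Thus $\E[\X_{0,1}]^q\le C_q\mu^q$. By \eqref{scaling}, the $j$-th term of \eqref{chain} has $L^q$ norm at most $C_q\mu2^{j(\alpha-H+1/q)}$, and this is summable for large $q$.
\end{proof}

\begin{proposition}\label{rate}
For a linear map $a:\R^d\to\R^{d'}$, let $\kappa_T(a)=T^{-1}\E L(a_*\X_{0,T})$. Then
\[
\kappa(a):=\lim_{T\to\infty}\kappa_T(a)=\inf_{T>0}\kappa_T(a)
\]
exists and depends only on $aa^*$. For $\lambda>0$ and any linear map $b$ on $\R^{d'}$,
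\[
\kappa(\lambda a)=\lambda^{1/H}\kappa(a),\qquad \kappa(ba)\le|b|^{1/H}\kappa(a),\qquad \kappa_d:=\kappa(I_d)\le C\mu^{1/H}.
\]
If $a$ has rank at most one, then $\kappa(a)=0$.
\end{proposition}

\begin{proof}
The function $T\mapsto\E L(a_*\X_{0,T})$ depends only on the law of $aB$. It is subadditive by \eqref{length} and \eqref{scaling}, and locally bounded by \eqref{crude} and Lemma \ref{moments}. Fekete's lemma gives the limit. By \eqref{scaling}, $\kappa_T(\lambda a)=\lambda^{1/H}\kappa_{\lambda^{1/H}T}(a)$. This proves the first formula and, with \eqref{length}, the second. For the third, $\mu^{-1/H}\kappa_d\le\kappa_1(\mu^{-1}I_d)\le C$. If the rank of $a$ is at most one, then $a_*\X_{0,T}=\exp(aB_T)$, so $\kappa_T(a)=T^{H-1}\E|aB_1|\to0$.
\end{proof}

We close the section with three covariance estimates. For a more precise form of the third, see \cite{NS}.

\begin{lemma}\label{cov}
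Let $f$ be a real step function with compact support.
\begin{enumerate}
\item If $\varphi\in C_c^\infty(\R)$, then $\sum_{k\in\mathbb Z}\big(\int f(t)\varphi'(t-k)dt\big)^2\le C_\varphi\Var\int f\,dB^1$.
\item If $h'\in C_c^\infty(\R)$, $s\in\R$ and $r>0$, then $\big(\int f(t)\,dh(\frac{t-s}{r})\big)^2\le C_hr^{-2H}\Var\int f\,dB^1$.
\item If $U_k$ is a function of the increments of $B$ on $[k,k+1]$ and $\Var U_k\le1$, then $|\Cov(U_k,U_l)|\le C(1+|k-l|)^{2H-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\Var\int f\,dB^1=c\int|\hat f(\xi)|^2|\xi|^{1-2H}d\xi$. If $v(x)=\int f(t)\varphi'(t-x)dt$, then
\[
\sum_kv(k)^2\le C\int(v^2+v'^2)=C\int|\hat f|^2\xi^2(1+\xi^2)|\hat\varphi|^2d\xi,
\]
and the first claim follows. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\Big(\int|\hat f(\xi)|(1+|\xi|)^{-2}d\xi\Big)^2\le C\Var\int f\,dB^1 .
\end{equation}
This gives the second claim for $s=0$, $r=1$, and the general case follows by scaling.

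The maximal correlation of two jointly Gaussian families equals that of their linear spans \cite[Theorem 10.11]{Ja}. As the coordinates of $B$ are independent, it suffices for the third claim to consider $\int f\,dB^1$ and $\int g(\cdot-k)\,dB^1$, with $f,g$ supported in $[0,1]$ and $k\ge4$. Their covariance is $\iint f(s)g(t)K(s,t)\,ds\,dt$, where
\[
K(s,t)=H(2H-1)\chi(s)\chi(t)(k+t-s)^{2H-2}
\]
and $\chi\in C_c^\infty((-1,2))$ equals $1$ on $[0,1]$. We have $|\hat K(\xi,\eta)|\le Ck^{2H-2}(1+|\xi|)^{-2}(1+|\eta|)^{-2}$, and \eqref{cs} concludes the proof.
\end{proof}

We say that a centered Gaussian vector or process is \emph{dominated} by another one if the covariance of the second, minus that of the first, is nonnegative definite. The second then has the law of the sum of the first and an independent Gaussian term.

\section{Positivity of the growth rate}

We bound $\kappa$ from below by complexifying the noise. The use of subharmonicity for lower bounds on Lyapunov exponents is due to Herman \cite{He}.

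\begin{lemma}\label{subh}
Let $P$ be a homogeneous polynomial map of degree $n$ from $\mathbb C^M$ to a complex normed space. Let $\xi,\eta$ be centered Gaussian vectors in $\R^M$, with $\eta$ dominated by $\xi$, and let $\eta'$ be an independent copy of $\eta$. Then
\[
\E\log\|P(\xi)\|\ge\E\log\|P(\eta+i\eta')\|-n\log2 .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\xi+i\xi'$, with $\xi'$ an independent copy of $\xi$. For each $\theta$, the vector $\mathrm{Re}(e^{i\theta}\zeta)$ has the law of $\xi$, and
\[
\|P(\mathrm{Re}(e^{i\theta}\zeta))\|=2^{-n}\|P(\zeta+e^{-2i\theta}\bar\zeta)\|.
\]
The function $z\mapsto\log\|P(\zeta+z\bar\zeta)\|$ is subharmonic. Averaging over $\theta$ gives $\E\log\|P(\xi)\|\ge\E\log\|P(\zeta)\|-n\log2$. Next, for every $\theta$, $\zeta$ has the law of $\eta+i\eta'+e^{i\theta}\zeta'$, where $\zeta'$ is an independent circular Gaussian vector. A second average over $\theta$ finishes the proof. Fubini's theorem applies because all positive parts are integrable.
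\end{proof}

\begin{theorem}\label{positive}
For $d\ge2$, we have $\kappa_d\ge c\,d^{\frac1{2H}}$. For the projective norm, we also have $\kappa_d\ge c\,d^{\frac1H-1}$. Moreover, $\kappa(a)>0$ if and only if $a$ has rank at least two.
\end{theorem}

\begin{proof}
Let $\varphi$ be smooth, zero outside $[0,\frac34]$, equal to $1$ on $[\frac14,\frac12]$, and monotone on the two remaining intervals. For an integer $T$, consider
\[
Z_t=c_0\sum_{k=0}^{T-1}\Big(\varphi(t-k)\,u_k+\varphi(t-k-\tfrac14)\,v_k\Big),
\]
where the $u_k,v_k$ are independent standard Gaussian vectors of some coordinate subspaces of $\R^d$. By Lemma \ref{cov}(1), $Z$ is dominated by $B$ for a small $c_0=c_0(H)$. Let $Z'$ be an independent copy, and write $\tilde u_k=c_0(u_k+iu_k')$ and $\tilde v_k=c_0(v_k+iv'_k)$. The path $Z+iZ'$ runs through $T$ parallelograms. Its interpolation of mesh $2^{-j}$, for any $j\ge2$, has signature
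\[
S=\prod_{k=0}^{T-1}e^{\tilde u_k}e^{\tilde v_k}e^{-\tilde u_k}e^{-\tilde v_k}.
\]
We give $(\mathbb C^d)^{\otimes n}$ the complex projective or Hilbert--Schmidt norm. It satisfies (N1) and (N2), and on real tensors it does not exceed the real norm. Apply Lemma \ref{subh} to the $n$-th iterated integral of the interpolation, and let $j\to\infty$. By convergence in $L^1$,
\[
T\kappa_T(\lambda I_d)\ge\E\log\big(1+\lambda^n\|\X^n_{0,T}\|\big)\ge\E\log\|S^n\|+n\log(\lambda/2).
\]
Suppose that $\E\log\|S^n\|\ge n\log\beta$ for arbitrarily large $T$, with $n=\rho T$. Choosing $\lambda=2e/\beta$, we then get
\begin{equation}\label{convert}
\kappa_d\ge\rho\,(\beta/2e)^{1/H}.
\end{equation}
We shall use that $\E\log|u+iu'|\ge\frac12\log r-C$ for independent standard Gaussian vectors $u,u'$ of $\R^r$.

First take $u_k\in E_1$ and $v_k\in E_2$, where $E_1,E_2$ are orthogonal and of dimension $\lfloor d/2\rfloor$. Project $S^{4T}$ onto the complexification of $(E_1\otimes E_2)^{\otimes2T}$. Each of the $4T$ exponentials can supply at most one factor, so each supplies exactly one. Thus $\|S^{4T}\|\ge\prod_k|\tilde u_k|^2|\tilde v_k|^2$, and \eqref{convert} holds with $\rho=4$ and $\beta=c\sqrt d$.

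For the second bound we may assume $d\ge4$. Take orthogonal subspaces $E_1,\dots,E_4$ of dimension $r=\lfloor d/4\rfloor$. Let $T=rM$, and split the indices $k$ into $M$ consecutive groups of size $r$. Take $(u_k,v_k)$ in $E_1\times E_2$ for the odd groups and in $E_3\times E_4$ for the even ones. Project $S^{2M}$ onto $E_1\otimes E_2\otimes E_3\otimes E_4\otimes E_1\otimes\cdots$. Each group can supply at most two factors, so each supplies exactly two. The projection is therefore the tensor product, over the groups, of the sums $\sum_k\tilde u_k\otimes\tilde v_k$.

Such a sum is a matrix $UV^{\mathsf T}$, where $U,V$ are $r\times r$ matrices with independent complex Gaussian entries. Its projective norm is the sum of its singular values, which is at least $r|\det U\det V|^{1/r}$. Gram--Schmidt orthogonalization gives $\E\log|\det U|\ge\frac12\log r!-Cr$, and likewise for $V$. So \eqref{convert} holds with $\rho=2/r$ and $\beta=cr$.

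Finally, if $a$ has rank at least two, there is a linear map $b$ such that $baB$ is a planar fractional Brownian motion. Then $0<\kappa_2\le|b|^{1/H}\kappa(a)$.
\end{proof}

\section{Local self-similarity and the length formula}

In this section, $\F_t$ is the $\sigma$-field generated by the increments of $B$ on $(-\infty,t]$. When $H=\frac12$, we also allow any filtration in which $B$ is a Brownian motion. Constants may now depend on the dimensions.

\subsection{From dilations to levels}

Let $x\in\G$, and define $\Lambda_n(x)$ as in \eqref{Lambda}. By \eqref{shuffle}, the set $S(x)=\{n\ge1:x^n\ne0\}$ is stable under addition. In particular it contains every $n\ge1$ if $x^1\ne0$.

\begin{definition}
We say that $x$ has \emph{tail length} $0$ if $\Lambda_n(x)\to0$. We say that it has tail length $\tau>0$ if $S(x)$ is infinite and $\Lambda_n(x)\to\tau$ as $n\to\infty$ in $S(x)$.
\end{definition}

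The tail length is thus $\limsup_n\Lambda_n(x)$, and it is the limit of the whole sequence if $x^1\neq0$. The next lemma combines \eqref{shuffle} with a classical argument on entire functions of regular growth (see \cite{Va}).

\begin{lemma}\label{tauber}
If $x\in\G$ and $\lambda^{-1/H}L(\Delta_\lambda x)\to\tau<\infty$ as $\lambda\to\infty$, then $x$ has tail length $\tau$.
\end{lemma}

\begin{proof}
Let $\tau'>\tau$ and $\lambda=(nH/\tau')^H$. For large $n$,
\[
\|x^n\|\le\lambda^{-n}\|\Delta_\lambda x\|\le\Big(\frac{e\tau'}{nH}\Big)^{nH}.
\]
Hence $\limsup\Lambda_n(x)\le\tau$ by Stirling's formula. For the lower bound we may assume, after a dilation, that $\tau=1$. Put $b_n=\Gamma(1+nH)\|x^n\|$.

Let $\lambda=u^H$. If $r>1$, the terms of $\sum_k\lambda^k\|x^k\|$ with $kH\ge ru$ have a sum at most
\[
r^{-ru}\|\Delta_{r^H\lambda}x\|=\exp\big(u(r-r\log r+o(1))\big).
\]
If $r<1$, the same bound holds for the terms with $kH\le ru$. Now $r-r\log r<1$ for $r\neq1$, while the full sum is $e^{u+o(u)}$. So for fixed $r_-<1<r_+$ and large $u$, some $k$ with $r_-u<kH<r_+u$ satisfies $u^{kH}\|x^k\|\ge e^{u-o(u)}$. Since $\Gamma(1+kH)\ge u^{kH}e^{-u}$, we get $b_k\ge e^{-o(u)}$.

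Fix $\eps\in(0,\frac14)$ and take $u=(1-\frac32\eps)nH$. We see that every large $n$ can be written $n=k+l$, with $\eps n\le l\le2\eps n$ and $b_k\ge e^{-\eps n}$. The semigroup $S(x)$ contains all large multiples of its greatest common divisor, so $l\in S(x)$ if $n\in S(x)$ is large. By \eqref{shuffle} and the log-convexity of $\Gamma$,
\[
\log b_n\ge\log b_k+\log b_l-\log\binom nl\ge\log b_l-\eta n,
\]
where $\eta=\eps-2\eps\log(2\eps)-(1-2\eps)\log(1-2\eps)$. As $l\le n/2$, induction gives $\log b_n\ge-2\eta n-C_{x,\eps}$ for all $n\in S(x)$. It remains to let $\eps\to0$.
\end{proof}

\subsection{Cancellation between consecutive increments}

For $x,y\in\G$, we measure the cancellation in the product $xy$ by
\[
D(x,y)=L(x)+L(y)-L(xy)\in[0,2L(y)].
\]
We are going to show that $D(x,a_*\X_{0,T})$ is much smaller than $T$, uniformly in $x$. This plays the role of irreducibility in Furstenberg's theory of random matrix products \cite{Fu}. The first step is to prevent cancellation by inserting a short elementary tensor.

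\begin{lemma}\label{marker}
Let $x,y\in\G$, let $\Pi$ be a plane, and let $m\ge1$. There are unit vectors $w_1,\dots,w_m\in\Pi$ such that $w=w_1\otimes\cdots\otimes w_m$ satisfies
\[
\|xwy\|\ge\|x\|\big(\max_j\|y^j\|-2^{-m/2}\|y\|\big).
\]
\end{lemma}

\begin{proof}
Let $j$ attain the maximum, and take the $w_l$ independent and uniform on the unit circle of $\Pi$. For $n\ge0$,
\[
(xwy)^{n+m+j}=\sum_{i=-n}^{j}x^{n+i}\otimes w\otimes y^{j-i}.
\]
Contract the factors $n+1,\dots,n+m$ with $w_1,\dots,w_m$. By (N2) this does not increase the norm. The term $i=0$ becomes $x^n\otimes y^j$. A term with $i>0$ becomes a tensor of norm
\[
\|\tilde x\|\,\|y^{j-i}\|\prod_{i<l\le m}|\langle w_l,w_{l-i}\rangle|,
\]
where $\tilde x$ is $x^{n+i}$ contracted with $w_1,\dots,w_{i\wedge m}$. Integrate in the order $w_m,\dots,w_1$ and use (N3) at each step. The mean of this norm is then at most $2^{-m/2}\|x^{n+i}\|\|y^{j-i}\|$. For $i<0$, the same bound follows by integrating in the opposite order. Summing over $n$ proves the inequality in expectation, hence for some $w$.
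\end{proof}

For a large integer $T$, put $m=\lceil(\log T)^2\rceil$ and $\delta=T^{-5m/H}$, and consider the event
\[
\Omega_T=\big\{\|\X\|_{\alpha,[0,T]}\le T,\ \text{ and }\ \|\X^n_{0,\delta}\|\le(T\delta^H)^n\text{ for all }n\ge1\big\}.
\]
By \eqref{lyons} and \eqref{scaling}, $\PP(\Omega_T)\to1$. We denote by $s_2(a)$ the second largest singular value of $a$, with $s_2(a)=0$ in rank at most one.

\begin{proposition}\label{nocancel}
For all large $T$ the following holds. If $x\in\G$ and $a$ are $\F_0$-measurable, then on the event $\{|a|\le T,\ s_2(a)\ge1/T\}$,
\[
\PP\big(\Omega_T\cap\{D(x,a_*\X_{0,T})>\sqrt T\}\,\big|\,\F_0\big)\le\frac{C}{(\log T)^2}.
\]
\end{proposition}

\begin{proof}
For a general Brownian filtration, independence allows us to take $x$ and $a$ deterministic. So it is enough to treat the natural filtration.

Let $h$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $z=(z_1,\dots,z_m)$ consist of independent standard Gaussian vectors of $\R^d$, and set
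\[
Z_t=\theta\sum_{l=1}^mh\Big(\frac{mt}\delta-l+1\Big)z_l,\qquad\theta=c\,\delta^Hm^{-2}.
\]
By Lemma \ref{cov}(2), $Z$ is dominated by $B$ if $c$ is small. We may therefore assume that $B=B^\perp+Z$, with $B^\perp$ independent of $z$. Write $a_*\X_{0,T}=gy$, where $g=a_*\X_{0,\delta}$ and $y=a_*\X_{\delta,T}$. The path $Z$ vanishes before time $0$ and is constant after time $\delta$. Hence $\F_0$ and $y$ are determined by $B^\perp$. From now on we condition on $B^\perp$.

The tensor $g^n$ is then a polynomial in $z$ of degree at most $n$, and its part of degree $n$ is the $n$-th level of $e^{\theta az_1}\cdots e^{\theta az_m}$. Indeed, this holds for the interpolations along partitions containing the points $l\delta/m$. Along a subsequence, for almost every $B^\perp$, these polynomials converge for almost every $z$, and so their coefficients converge.

On $\Omega_T$, \eqref{crude} gives $L(\Delta_2y)\le T^{10}$. Hence $\sum_{j\ge2T^{10}}\|y^j\|\le\frac12\le\frac12\|y\|$, and
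\begin{equation}\label{maxterm}
\max_j\|y^j\|\ge\frac{\|y\|}{4T^{10}}\ge2^{1-m/2}\|y\|.
\end{equation}
We may assume \eqref{maxterm}, since otherwise $\Omega_T$ has conditional probability zero. Apply Lemma \ref{marker} to the plane spanned by the first two left singular vectors of $a$. We obtain $w_l=av_l$, with $|v_l|\le T$, such that $\|xwy\|\ge2^{-m/2}\|x\|\|y\|$. By the Hahn--Banach theorem, there is a linear form $\ell$ with
\[
\ell(w)\ge2^{-m/2},\qquad|\ell(u)|\le\frac{\|xuy\|}{\|x\|\|y\|}\le\|u\|\quad\text{for all }u.
\]
The polynomial $P(z)=\sum_{n\le m}\ell(g^n)$ has degree at most $m$. Integrating by parts once in each $z_l$, we get
\[
\E_z\Big(P(z)\prod_{l=1}^m\langle z_l,v_l\rangle\Big)=\theta^m\ell(w),\qquad\text{hence}\qquad\|P\|_{L^2}\ge\Big(\frac{\theta}{\sqrt2\,T}\Big)^m.
\]
The inequality of Carbery and Wright \cite[Theorem 8]{CW} states that a nonzero polynomial of degree at most $m$ in a Gaussian vector satisfies $\PP(|P|\le\eps\|P\|_{L^2})\le Cm\eps^{1/m}$, with $C$ universal. Take $\eps=m^{-2m}$. Outside an event of probability at most $C/m$, we have
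\[
|P(z)|\ge\Big(\frac{c\,\delta^H}{m^4T}\Big)^m\ge\Big(\frac{\delta^H}{T^2}\Big)^m=T^{-m(5m+2)}.
\]
On $\Omega_T$ we also have $\|g^n\|\le(T^2\delta^H)^n$. Therefore $\|g\|\le2$ and
\[
|\ell(g)-P(z)|\le2(T^2\delta^H)^{m+1}=2T^{2-m}\,T^{-m(5m+2)}.
\]
When both bounds hold, $\|xgy\|\ge\frac12T^{-m(5m+2)}\|x\|\|y\|$ and $\|gy\|\le2\|y\|$. Thus
\[
D(x,gy)\le\log4+m(5m+2)\log T\le\sqrt T.\qedhere
\]
\end{proof}

\subsection{The length formula}

We work on $[0,1]$, which we cut into the intervals $I_k=[\frac kN,\frac{k+1}N]$, $0\le k<N$. From now on, $N$ tends to infinity along the sequence $\lfloor e^{\sqrt j}\rfloor$. The ratio of consecutive terms tends to $1$, and $\sum_NN^{-\beta}<\infty$ for every $\beta>0$. In particular, if the variables $U_{N,k}$ are $\F_{(k+1)/N}$-measurable and bounded in $L^2$, then orthogonality and the Borel--Cantelli lemma give
\begin{equation}\label{mart}
\frac1N\sum_k\big(U_{N,k}-\E(U_{N,k}\mid\F_{k/N})\big)\to0\quad\text{almost surely}.
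\end{equation}

\begin{definition}\label{local}
An adapted rough path $\Y$ in $\R^{d'}$ is \emph{locally self-similar with coefficient} $(\sigma_u)_{0\le u\le1}$ if there are $\F_{k/N}$-measurable $d'\times d$ matrices $\sigma_{N,k}$ such that, almost surely:
\begin{enumerate}
\item $\sup_{N,k}|\sigma_{N,k}|<\infty$ and $\sum_k\int_{I_k}|\sigma_u-\sigma_{N,k}|\,du\to0$;
\item $\limsup_N\frac1N\sum_k\big(N^{H-\alpha}\|\Y\|_{\alpha,I_k}\big)^8<\infty$;
\item for every $n$, $\frac1N\sum_k1\wedge\big(N^{nH}\|\Y^n_{I_k}-\sigma_{N,k}^{\otimes n}\X^n_{I_k}\|\big)\to0$.
\end{enumerate}
\end{definition}

Given an integer $T$, we introduce the fractional Brownian motions
\[
B^{N,k}_t=(NT)^H\big(B_{(k+t/T)/N}-B_{k/N}\big).
\]

\begin{lemma}\label{lln}
Assume condition 1. Let $\phi(a,B)$ be continuous in the matrix $a$ and depend only on $B|_{[0,T]}$. Suppose that $\Phi_R=\sup_{|a|\le R}|\phi(a,B)|\in L^4$ for all $R$, and put $\bar\phi(a)=\E\phi(a,B)$. Then almost surely, for all $s<t$,
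\[
\frac1N\sum_{I_k\subset[s,t]}\phi(\sigma_{N,k},B^{N,k})\to\int_s^t\bar\phi(\sigma_u)\,du.
\]
\end{lemma}

\begin{proof}
Suppose first that $\phi\in L^2$ does not depend on $a$, and fix $s,t$. By Lemma \ref{cov}(3), the average has variance $O(N^{-\beta})$ for some $\beta>0$, so it converges almost surely. This holds simultaneously for rational $s,t$ and for the functions $\phi(a,\cdot)$, $\Phi_R^2$ and
\[
\omega_{R,\eta}=\sup\big\{|\phi(a,\cdot)-\phi(b,\cdot)|:\ |a|,|b|\le R,\ |a-b|\le\eta\big\},
\]
with rational parameters. Fix such a sample and an integer $R>\sup|\sigma_{N,k}|$. Choose a step function $\rho$ with rational values and jump times, such that $|\rho|\le R$ and $\|\sigma-\rho\|_{L^1}\le\eta^2$. The asymptotic proportion of indices with $|\sigma_{N,k}-\rho_{k/N}|>\eta$ is at most $\eta$. So replacing $\sigma_{N,k}$ by $\rho_{k/N}$ changes the average, in the limit, by at most $\E\omega_{R,\eta}+2(\eta\,\E\Phi_R^2)^{1/2}$. The new average tends to $\int_s^t\bar\phi(\rho_u)du$. Letting $\eta\to0$ proves the claim for rational $s,t$. The Cauchy--Schwarz inequality, with the convergence for $\Phi_R^2$, extends it to all $s,t$.
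\end{proof}

\begin{theorem}\label{main}
Let $\Y$ be locally self-similar with coefficient $\sigma$. Almost surely, for all $0\le s<t\le1$,
\[
\lim_{\lambda\to\infty}\lambda^{-1/H}L(\Delta_\lambda\Y_{s,t})=\int_s^t\kappa(\sigma_u)\,du,
\]
and this number is the tail length of $\Y_{s,t}$.
\end{theorem}

\begin{proof}
By Lemma \ref{tauber}, only the displayed limit has to be proved. The almost sure statements below hold simultaneously for all large integers $T$ and all integers $R$. We may thus take $T\ge R\ge\sup|\sigma_{N,k}|$. Put $\lambda=(NT)^H$ and
\[
y_k=\Delta_\lambda\Y_{I_k},\qquad g_k=\Delta_\lambda(\sigma_{N,k})_*\X_{I_k},\qquad r_k=L(g_k^{-1}y_k).
\]
Then $g_k$ is the signature of $\sigma_{N,k}B^{N,k}$ on $[0,T]$. Since $L(\Delta_\lambda x)$ increases with $\lambda$, upper and lower limits as $\lambda\to\infty$ can be computed along these values of $\lambda$. We write $C'$ for random constants that do not depend on $N,k$.

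\emph{Freezing the coefficient.} Let us show that $\frac1N\sum_kr_k\to0$. Put
\[
K_k=1+N^{H-\alpha}\big(\|\Y\|_{\alpha,I_k}+\|\X\|_{\alpha,I_k}\big).
\]
The averages of $K_k^8$ are bounded, by condition 2 and Lemma \ref{lln}. By \eqref{crude}, $r_k\le L(g_k)+L(y_k)\le C'K_k^4$. So the indices with $K_k>K$ contribute $O(K^{-4})$, uniformly in $N$. For the other indices, \eqref{lyons} bounds $\|y_k^n\|$ and $\|g_k^n\|$ by a summable sequence that does not depend on $N,k$, and
\[
r_k\le\log\big(1+\|g_k\|\|y_k-g_k\|\big)\le C'_K\sum_n\|y_k^n-g_k^n\|.
\]
Their contribution tends to zero, by condition 3 and dominated convergence. We then let $K\to\infty$.

\emph{Upper bound.} If $J$ is an interval of length at most $1/N$, then \eqref{crude} gives $L(\Delta_\lambda\Y_J)\le C'N^{H/\alpha-1}=o(N)$. Also $L(y_k)\le L(g_k)+r_k$. By subadditivity and Lemma \ref{lln},
\[
\limsup_{\lambda\to\infty}\lambda^{-1/H}L(\Delta_\lambda\Y_{s,t})\le\int_s^t\kappa_T(\sigma_u)\,du
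\]
for all $s<t$. Since $0\le\kappa_T\le\kappa_1$ and $\kappa_1$ is locally bounded, we can let $T\to\infty$. (In this proof $\kappa_T$ is always the function of Proposition \ref{rate}.)

\emph{Lower bound.} Let $x_k=y_0\cdots y_{k-1}$ and $D_k=D(x_k,g_k)$. We have $L(x_{k+1})\ge L(x_kg_k)-r_k$, and therefore
\begin{equation}\label{telescope}
L(\Delta_\lambda\Y_{0,1})\ge\sum_k\big(L(g_k)-D_k-r_k\big).
\end{equation}
Let $\beta_k$ be the indicator of the event
\[
\{B^{N,k}\in\Omega_T,\ |\sigma_{N,k}|\le T,\ s_2(\sigma_{N,k})\ge1/T,\ D_k>\sqrt T\},
\]
and let $\beta_k'$ be the indicator of $\{B^{N,k}\notin\Omega_T\}$. Put $\chi_T(a)=1\wedge(2-Ts_2(a))^+$ and $M_k=L(\Delta_{R\lambda}\X_{I_k})$. Since $D_k\le2L(g_k)\le2M_k$,
\[
D_k\le\sqrt T+2\chi_T(\sigma_{N,k})L(g_k)+2(\beta_k+\beta'_k)M_k.
\]
By Proposition \ref{nocancel} and \eqref{mart}, the averages of $\beta_k$ have upper limit at most $C/(\log T)^2$. By Lemma \ref{lln}, the averages of $\beta_k'$ tend to $\PP(\Omega_T^c)$, and those of $M_k^2$ tend to $\E L(\Delta_R\X_{0,T})^2$. The last quantity is at most $C_RT^2$ by subadditivity. From \eqref{telescope}, Lemma \ref{lln} and the Cauchy--Schwarz inequality, we deduce
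\begin{align*}
\liminf_{\lambda\to\infty}\lambda^{-1/H}L(\Delta_\lambda\Y_{0,1})\ge{}&\int_0^1\big(1-2\chi_T(\sigma_u)\big)\kappa_T(\sigma_u)\,du\\
&-\frac1{\sqrt T}-C_R\Big(\frac1{(\log T)^2}+\PP(\Omega_T^c)\Big)^{1/2}.
\end{align*}
For every $a$, we have $\chi_T(a)\kappa_T(a)\to0$. Indeed $\chi_T(a)=0$ for large $T$ if the rank is at least two, and $\kappa(a)=0$ otherwise. So the right side tends to $\int_0^1\kappa(\sigma_u)du$ as $T\to\infty$. Finally,
\[
L(\Delta_\lambda\Y_{s,t})\ge L(\Delta_\lambda\Y_{0,1})-L(\Delta_\lambda\Y_{0,s})-L(\Delta_\lambda\Y_{t,1}),
\]
and the upper bounds on $[0,s]$ and $[t,1]$ give the lower bound on $[s,t]$.
\end{proof}

\subsection{Fractional equations and semimartingales}

We now check Definition \ref{local} for our two classes of processes. By scaling, results on $[0,1]$ extend to every bounded time interval.

\begin{theorem}\label{rde}
Let $H\in(\frac14,1)$, and let $V_0,\dots,V_d$ be smooth vector fields on $\R^{d'}$, bounded together with all their derivatives. Let $V$ be the matrix with columns $V_1,\dots,V_d$, and let $\Y$ be the rough path solution of
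\[
dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\,dB^i_t,\qquad Y_0=y_0\in\R^{d'}.
\]
Almost surely, for all $0\le s<t$, the signature $\Y_{s,t}$ has tail length $\int_s^t\kappa(V(Y_u))\,du$.
\end{theorem}

\begin{proof}
Take $\sigma_u=V(Y_u)$ and $\sigma_{N,k}=\sigma_{k/N}$. Condition 1 holds by continuity. The path $Y$ and the first $n$ levels of $\Y_{s,\cdot}$ solve together a rough differential equation driven by $(t,B_t)$. Let $\gamma<H$ be close to $H$. By the Euler estimates \cite[Chapter 10]{FV}, $\Y^n_{s,t}$ is the image under $(V_0,V)(Y_s)^{\otimes n}$ of the $n$-th iterated integral of this driver, up to an error $O((t-s)^{(n+1)\gamma})$. The integrals that contain $dt$ are $O((t-s)^{(n-1)\gamma+1})$. Hence, almost surely and uniformly in $0\le s<t\le1$,
\[
\|\Y^n_{s,t}-\sigma_s^{\otimes n}\X^n_{s,t}\|=O\big((t-s)^{n\gamma+\min(\gamma,1-\gamma)}\big).
\]
For each $n$, we can choose $\gamma$ so that the exponent exceeds $nH$. This gives condition 3. It also gives $[\Y_{s,t}]\le C'([\X_{s,t}]+(t-s)^H)$, so condition 2 follows from Lemmas \ref{moments} and \ref{lln}.
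\end{proof}

\begin{example}
Consider the fractional Brownian motion of \cite{BC} on a compact group of orthogonal matrices, $dX=X\sum_iV_i\,dB^i$, where $V_1,\dots,V_d$ are orthonormal for the trace scalar product. View $X$ as a path in the space of matrices, and cut off the vector fields away from the group. The coefficient is an isometry, so Proposition \ref{rate} shows that the tail length is $\kappa_d(t-s)$, whatever the group.
\end{example}

For $B$ itself, the whole sequence converges, even when $B_s=B_t$.

\begin{theorem}\label{fbm}
Let $H\in(\frac14,1)$ and $d\ge2$. Then $0<\kappa_d<\infty$, and almost surely, for all $0\le s<t$,
\[
\lim_{n\to\infty}\big(\Gamma(1+nH)\,\|\X^n_{s,t}\|\big)^{\frac1{nH}}=\kappa_d\,(t-s).
\]
\end{theorem}

\begin{proof}
By Theorems \ref{positive} and \ref{rde}, it is enough to show that, almost surely, no $\X_{s,t}$ with $s<t$ has eight vanishing levels. Fix $0\le n_1<\dots<n_8$, and let $\Psi_i(s,t)$ be the coordinate of $\X_{s,t}$ along $\mathbf e_1^{\otimes n_i}\otimes\mathbf e_2$. Fix also $h_1,\dots,h_8$ with $h_j'\in C_c^\infty(\R)$ and $h_j(0)=0$. By Lemma \ref{cov}(2), these are Cameron--Martin paths. Adding $\sum_jz_jh_j$ to the second coordinate of $B$ changes $\Psi$ into $\Psi+Mz$, where
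\[
M_{ij}(s,t)=\frac1{n_i!}\int_s^t(B^1_u-B^1_s)^{n_i}\,dh_j(u).
\]
Let $O$ be the open set of pairs $s<t$ where $M$ is invertible. It depends only on $B^1$. The map $-M^{-1}\Psi:O\to\R^8$ is locally $\alpha$-H\"older, and $2/\alpha<8$, so its range has Lebesgue measure zero. By Fubini's theorem, there is a deterministic $z$ such that $\Psi+Mz$ has almost surely no zero in $O$. By the Cameron--Martin theorem, the same is true of $\Psi$.

Almost surely $B^1$ is constant on no interval. The functions $(B^1_\cdot-B^1_s)^{n_i}$ are then linearly independent on every $[s,t]$. Consequently the sets $O$ cover all pairs $s<t$ when the $h_j'$ range over a countable family that is dense for locally uniform convergence. There are countably many choices of $(n_i)$, and the proof is complete.
\end{proof}

\begin{theorem}\label{semi}
Let $H=\frac12$, and let $Y$ be any continuous semimartingale in $\R^d$, with Stratonovich signature $\Y$. Write its matrix of brackets as $d\langle Y\rangle_u=Q_u\,dA_u$, where $A$ is continuous and increasing. Almost surely, for all $0\le s<t$, the signature $\Y_{s,t}$ has tail length
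\[
\int_s^t\kappa\big(Q_u^{1/2}\big)\,dA_u.
\]
\end{theorem}

\begin{proof}
The function $Q\mapsto\kappa(Q^{1/2})$ is homogeneous of degree one, so the integral does not depend on the choice of $A$. Let $A_t$ be the sum of $t$, the trace of $\langle Y\rangle_t$, and the total variation of the finite variation part of $Y$. Its inverse is a continuous time change, which commutes with Stratonovich integration. After this time change and an enlargement of the probability space, we have $dY_u=b_u\,du+\sigma_u\,dB_u$, where $b$ and $\sigma=Q^{1/2}$ are bounded and predictable. The Stratonovich signature is then a rough path \cite[Chapter 14]{FV}.

Take $\sigma_{N,0}=0$ and $\sigma_{N,k}=N\int_{I_{k-1}}\sigma_u\,du$. For every sample, these step functions converge to $\sigma$ in $L^2[0,1]$. This gives condition 1. It also shows that the bounded variables $\rho_k=N\int_{I_k}|\sigma_u-\sigma_{N,k}|^2du$ satisfy $\frac1N\sum_k\rho_k\to0$.

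In the rest of the proof, constants may depend on the bounds on $b$ and $\sigma$. The Burkholder--Davis--Gundy inequality gives $\E([\Y_{s,t}]^q\mid\F_s)\le C_q(t-s)^{q/2}$. By \eqref{chain}, rescaled to $I_k$, the variables $N^{1/2-\alpha}\|\Y\|_{\alpha,I_k}$ have bounded moments of every order conditionally on $\F_{k/N}$. Condition 2 follows from \eqref{mart}.

Finally, rescale $I_k$ to $[0,1]$, so that the drift becomes $O(N^{-1/2})$. In It\^o form,
\[
d\Y^n_{0,u}=\Y^{n-1}_{0,u}\otimes dY_u+\tfrac12\Y^{n-2}_{0,u}\otimes\sigma_u\sigma_u^*\,du,
\]
the last term being absent for $n=1$. The signature of $\sigma_{N,k}B$ satisfies the same equations with constant coefficient and no drift. We subtract the two systems and use the It\^o isometry, the Cauchy--Schwarz inequality and the boundedness of $\sigma$. By induction on $n$, the conditional second moment of the difference of the $n$-th levels is at most
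\[
C_n\big(N^{-1}+\E(\rho_k\mid\F_{k/N})^{1/2}\big),
\]
uniformly in $u\in[0,1]$. By \eqref{mart} applied to $\rho_k$ and Jensen's inequality, the average of these bounds over $k$ tends to zero almost surely. A second application of \eqref{mart}, to the terms in condition 3, proves that condition.
\end{proof}

\begin{remark}
The tail length of a semimartingale therefore depends only on its brackets. By Theorem \ref{positive}, it vanishes exactly when $Q_u$ has rank at most one for $dA$-almost every $u\in[s,t]$. In particular, it is not in general a multiple of the trace of the quadratic variation. It equals $\kappa_d(A_t-A_s)$ when $\langle Y\rangle=A\,I_d$.
\end{remark}

\section{The growth rate in high dimension}

In this section, constants again do not depend on $d$. We write $\asymp$ for equality up to such constants.

\begin{theorem}\label{order}
Let $d\ge2$. For the Hilbert--Schmidt norm, $\kappa_d\asymp d^{\frac1{2H}}$ for all $H\in(\frac14,1)$. For the projective norm,
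\[
\kappa_d\asymp d^{\frac1{2H}}\quad\text{if }H>\tfrac12,\qquad\kappa_d\asymp d^{\frac1H-1}\quad\text{if }\tfrac14<H<\tfrac12.
\]
\end{theorem}

\begin{proof}
The lower bounds are in Theorem \ref{positive}. For the upper bounds we use $\kappa_d\le C\mu^{1/H}$. For $n\le3$, each coordinate of $\X^n_{0,1}$ has second moment at most $C$. So $\mu\le C\sqrt d$ for the Hilbert--Schmidt norm. The same holds for the projective norm when $H>\frac12$, because then $p=1$.

It remains to show that $\mu\le Cd^{1-H}$ for the projective norm when $H<\frac12$. Choose $J$ with $d\le2^J<2d$. Let $\mathcal D_j$ be the set of dyadic intervals of length $2^{-j}$ in $[0,1]$, and let $I^-,I^+$ be the halves of $I$. By multiplicativity, for $n=2,3$,
\[
\X^n_{0,1}=R_n+\sum_{j<J}\sum_{I\in\mathcal D_j}\sum_{0<i<n}\X^i_{I^-}\otimes\X^{n-i}_{I^+},\qquad R_n=\sum_{I\in\mathcal D_J}\X^n_I.
\]
By symmetry, $\E R_3=0$ and $\E R_2=2^{J(1-2H)-1}\sum_i\mathbf e_i\otimes\mathbf e_i$, whose norm is at most $Cd^{2-2H}$. The covariances in Lemma \ref{cov}(3) are summable, so each coordinate of $R_n$ has variance at most $Cd^{1-2nH}$. The projective norm is at most $d^{(n-1)/2}$ times the Hilbert--Schmidt norm. Hence $\E\|R_n\|\le Cd^{n(1-H)}$.

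Let $\nu_n=\E\|\X^n_{0,1}\|$. By scaling and the equivalence of moments,
\[
\nu_n\le Cd^{n(1-H)}+C\nu_1\nu_{n-1}\sum_{j<J}2^{j(1-nH)}.
\]
Since $\nu_1\le\sqrt d$, we get $\nu_2\le Cd^{2-2H}$. For $n=3$ the sum is at most $Cd^{1/2-H}$, because $1-3H<\frac12-H$. Thus $\nu_3\le Cd^{3-3H}$.
\end{proof}

The two exponents meet at $H=\frac12$. There a logarithm appears, and the leading constant can be computed.

\begin{theorem}
For the Brownian motion and the projective norm,
\[
\lim_{d\to\infty}\frac{\kappa_d}{d\log d}=\frac1\pi.
\]
\end{theorem}

\begin{proof}
Put $\ell=\frac1\pi d\log d$ and $K=\lfloor d/\log d\rfloor$. The symbol $o(\cdot)$ refers to $d\to\infty$.

We first study the second level. We have $\X^2_{0,1}=\frac12B_1\otimes B_1+A$, where $A$ is antisymmetric and $A^{ij}=\frac12\iint_{[0,1]^2}\mathrm{sgn}(t-s)\,dB^i_s\,dB^j_t$ for $i\ne j$. The Fourier series of the sign function on $(-1,1)$ gives
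\[
A=\sum_{k\ge1}\frac{\xi_k\otimes\eta_k-\eta_k\otimes\xi_k}{\pi(2k-1)},\qquad\xi_k+i\eta_k=\sqrt2\int_0^1e^{i(2k-1)\pi t}dB_t,
\]
and the $\xi_k,\eta_k$ are independent standard Gaussian vectors of $\R^d$. Let $A'$ be the sum over $k\le K$. Comparing with the Hilbert--Schmidt norm,
\begin{equation}\label{area1}
\E\|\X^2_{0,1}-A'\|\le d/2+Cd^{3/2}K^{-1/2}=o(\ell).
\end{equation}
As a matrix, $A'=G\Sigma G^*$, where $G$ is a $d\times2K$ standard Gaussian matrix and the singular values of $\Sigma$ have sum $\sum_{k\le K}\frac2{\pi(2k-1)}\sim\frac1\pi\log d$. With probability at least $1-2e^{-u^2/2}$, all singular values of $G$ lie within $\sqrt{2K}+u$ of $\sqrt d$ \cite[Theorem II.13]{DS}. The projective norm of a matrix is the sum of its singular values, so
\begin{equation}\label{area2}
\E\big|\|A'\|-\ell\big|=o(\ell).
\end{equation}
In particular, $\mu^2\le C\ell$.

Fix $\eps\in(0,1)$, and set $\lambda=\sqrt{\eps/\ell}$ and $v=\lambda^2A'$. We claim that, uniformly over deterministic series $x$ with $\|x\|=1$,
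\begin{equation}\label{additive}
\E\big|\|x(1+v)\|-1-\eps\big|=o(1).
\end{equation}
Let $E$ be the range of $G$, a uniformly distributed subspace of dimension $2K$. Let $P$ and $P^\perp$ be the projections onto $E$ and $E^\perp$. Define $\tilde x$ by applying $P^\perp$ to the last two factors of each $x^n$ with $n\ge2$, leaving the levels $0$ and $1$ unchanged. For a fixed vector $u$, we have $\E|Pu|\le\sqrt{2K/d}\,|u|$. Decomposing into elementary tensors, we get $\E\|x-\tilde x\|\le2\sqrt{2K/d}=o(1)$.

The last two factors of $\tilde x^{n+2}$ lie in $E^\perp$, and those of $x^n\otimes v$ lie in $E$. Let $\phi,\psi$ be multilinear forms of norm one that attain the norms of these two tensors. The form
\[
(\,\cdot\,,u,u')\mapsto\phi(\,\cdot\,,P^\perp u,P^\perp u')+\psi(\,\cdot\,,Pu,Pu')
\]
has norm at most one by the Cauchy--Schwarz inequality. Hence the two norms add, and $\|\tilde x+xv\|=\|\tilde x\|+\|v\|$. It follows that
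\[
1+\|v\|-2\|x-\tilde x\|\le\|x(1+v)\|\le1+\|v\|,
\]
and \eqref{area2} gives \eqref{additive}.

Now let $y=\Delta_\lambda\X_{0,1}$ and $\Theta=\lambda\|\X\|_{\alpha,[0,1]}$. By Lemma \ref{moments}, $\E\Theta^3\le C\eps^{3/2}$. Since $\|y^{-1}\|=\|y\|$, we have $|\log\|xy\||\le L(y)$. On $\{\Theta>1\}$, this is at most $C\Theta^3$ by \eqref{crude}, as $\alpha>\frac13$. On $\{\Theta\le1\}$, we have $\|xy\|\ge c$ and, by \eqref{lyons},
\[
\|y-1-v\|\le\lambda|B_1|+\lambda^2\|\X^2_{0,1}-A'\|+C\Theta^3.
\]
The first two terms have mean $o(1)$, by the choice of $\lambda$ and by \eqref{area1}. The logarithm is Lipschitz on $[c,\infty)$, so \eqref{additive} yields
\[
\big|\E\log\|xy\|-\log(1+\eps)\big|\le C\eps^{3/2}+o(1),
\]
uniformly in $x$. By independence of the increments, we may apply this conditionally, with $x$ the normalization of $\Delta_\lambda\X_{0,k}$ and with $\Delta_\lambda\X_{k,k+1}$ in place of $y$. Averaging over $0\le k<T$ and letting $T\to\infty$, we obtain
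\[
\big|\kappa(\lambda I_d)-\log(1+\eps)\big|\le C\eps^{3/2}+o(1).
\]
By self-similarity, $\kappa(\lambda I_d)=\eps\kappa_d/\ell$. Therefore $\limsup_d|\kappa_d/\ell-1|\le C\sqrt\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{remark}
For paths of bounded variation, the tail length is the same for the two tensor norms \cite{Me}. The last two theorems show that this fails for the fractional Brownian motion with $H\le\frac12$ in high dimension.
\end{remark}

\end{document}
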